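# A short proof that a two-coloured $K_{n,n}$ has a partition into four monochromatic cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benevides, Quintino and Talon proved that the vertices of every 2-edge-coloured $K_{n,n}$ can be partitioned into at most four monochromatic cycles. We give a short proof that uses no earlier theorem. It also yields a stronger statement: the four parts can be taken to be one red cycle, two blue cycles and a single edge, any of which may be empty.

## 1. Introduction

As is usual in this subject, degenerate cycles are allowed. The empty set is a cycle of either colour, and an edge is a cycle of its own colour. Single vertices are normally allowed too, but we do not need them.

**Previous results.** Haxell [3] proved that an $r$-edge-coloured $K_{n,n}$ can be partitioned into a number of monochromatic cycles that depends only on $r$. For two colours the following is known.

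- Pokrovskiy [5] found a partition into two monochromatic paths unless the colouring is *split*, that is, a blow-up of a properly coloured $K_{2,2}$. Some split colourings need three paths, and hence three cycles.
- Stein [8] improved the two paths to a path and a cycle.
- Schaudt and Stein [7] showed that 12 cycles suffice for large $n$.
- Benevides, Quintino and Talon [2] showed that four cycles suffice for every $n$.

Four is the best published bound (see [4] for a recent account), and the proof in [2] is the only one I know of. It treats split colourings separately and uses Stein's theorem to reduce to a graph with a monochromatic Hamiltonian path. It then partitions that graph into three cycles by an induction whose step has two parity cases of fifteen claims each.

**What is new.** We give a short direct proof of the following strengthening.

> **Theorem 1.** For every $n$, every red–blue colouring of the edges of $K_{n,n}$ contains three vertex-disjoint cycles, one red and two blue, that cover all but at most two vertices.

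Each cycle meets the two vertex classes equally. So the uncovered vertices, if there are any, form an edge, and the theorem of [2] follows.

> **Corollary.** For every $n$, the vertices of every 2-edge-coloured $K_{n,n}$ can be partitioned into at most four monochromatic cycles.

The proof does not use the theorems of Pokrovskiy and Stein or the three-cycle lemma of [2]. Split colourings need no separate treatment.

We borrow two elementary ideas, and prove in full what we need of each.

- Lemma 2 peels a red path from both ends while growing two blue cycles. It adapts the short induction that gives the weaker bound of five in [2].
- Lemma 3(a) is the depth-first search argument of Ben-Eliezer, Krivelevich and Sudakov [1] and Pokrovskiy [5]. Its bipartite consequence, Lemma 3(b), appears in [6].

The new step is the extremal choice in Section 3. It lets the blue cycles supplied by depth-first search serve as the starting point for the peeling, so that they cost no extra cycles.

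## 2. Two lemmas

Let $G$ be a red–blue $K_{n,n}$ with classes $X,Y$ and vertex set $V$. **Throughout Sections 2 and 3, suppose that $G$ is a counterexample to Theorem 1.**

Paths may be empty, and $|P|$ is the number of vertices of $P$. The *interior* of a path is the set of its vertices other than its ends. We label a red path from both ends:
$$P=a_1a_2a_3\cdots b_3b_2b_1 .$$

Call a red path $P$ *admissible* if $V\setminus V(P)$ can be partitioned into two blue cycles. Then $|P|$ is even. Since $G$ is a counterexample, every red cycle inside $V(P)$ misses more than two vertices of $P$. Therefore every admissible path satisfies
$$|P|\ge 6,\qquad\text{and}\qquad a_1b_1,\ a_2b_2,\ a_1b_3,\ a_3b_1\ \text{ are blue.}\tag{1}$$

**Lemma 2.** *Let $P$ be admissible.*

*(a) There are no disjoint blue paths $Q_1$ from $a_1$ to $b_1$ and $Q_2$ from $a_2$ to $b_2$ such that their interiors partition $V\setminus V(P)$ and the interior of $Q_2$ is spanned by a blue cycle. (Empty interiors are allowed.)*

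*(b) No blue path from $a_1$ to $b_1$ has interior $V\setminus V(P)$.*

*Proof.* Suppose that (a) fails, and choose $P,Q_1,Q_2$ with $|P|$ minimum. By (1) the edge $a_1b_1$ is blue, so $V(Q_1)$ is spanned by a blue cycle. So is the interior of $Q_2$, and hence $P'=a_2a_3\cdots b_3b_2$ is admissible.

Put $Q_1'=Q_2$, and obtain $Q_2'$ by extending $Q_1$ with the blue edges $a_1b_3$ and $b_1a_3$. The interior of $Q_2'$ is $V(Q_1)$. Thus $P',Q_1',Q_2'$ also violate (a), contrary to minimality.

Part (b) is the case $Q_2=a_2b_2$ of (a). ∎

A *separation* is a triple $(P,D,U)$ in which $P$ is a red path, the sets $V(P),D,U$ partition $V$, and no red edge joins $D$ to $U$. Any of the three may be empty. The *gap* of the separation is $\bigl||D|-|U|\bigr|$, which has the same parity as $|P|$. The two sets
$$A=(D\cap Y)\cup(U\cap X),\qquad B=(D\cap X)\cup(U\cap Y)$$
partition $V\setminus V(P)$, and each spans only blue edges.

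A *block* is a set that spans only blue edges and has equally many vertices in $X$ and $Y$. A block has a spanning blue cycle. It also has a spanning blue path from any of its vertices in $X$ to any of its vertices in $Y$.

**Lemma 3.** *(a) There is a separation with gap $0$.*

*Moreover, every separation $(P,D,U)$ has the following properties.*

*(b) If the gap is $0$, then $A$ and $B$ are blocks, so $P$ is admissible.*

*(c) If $|D|=|U|+1$ and the ends of $P$ are in $X$, then $B$ is a block and $|A\cap Y|=|A\cap X|+1$.*

*(d) If the gap is $2$, then $V(P)$ is not spanned by a red cycle.*

*Proof.* (a) Start with $P$ and $D$ empty and $U=V$. While $|U|>|D|$, repeat the following step. If $P$ is empty, move any vertex of $U$ to $P$. If the last vertex of $P$ has a red neighbour in $U$, move that neighbour to the end of $P$. Otherwise move the last vertex of $P$ to $D$. Each move gives a separation and lowers $|U|-|D|$ by exactly one, so we reach gap $0$.

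For the other parts, write $s(S)=|S\cap X|-|S\cap Y|$. Then
$$s(B)+s(A)=-s(V(P)),\qquad s(B)-s(A)=|D|-|U|.$$
In (b) this gives $s(A)=s(B)=0$. In (c) it gives $s(A)=-1$ and $s(B)=0$. In (d) it gives $s(A)=-s(B)=\pm1$, so deleting one vertex from each of $A$ and $B$ leaves two blocks. Together with a red cycle on $V(P)$, these would satisfy Theorem 1. ∎

## 3. Proof of Theorem 1

**Among all separations with gap at most $1$, choose $(P,D,U)$ with $|P|$ maximum.** One exists by Lemma 3(a).

When we write out a path, the letter $A$ stands for a spanning blue path of $A$, oriented so that the whole sequence alternates between $X$ and $Y$. It is omitted if $A$ is empty. We write $B_{uv}$ for a spanning blue path of $B$ from $u$ to $v$.

### Case 1: the gap is 0

Here $P$ is admissible and $A,B$ are blocks. Label $P$ so that $a_1\in X$ and $b_1\in Y$.

Neither end of $P$ has a red neighbour outside $P$, since appending that neighbour would give a separation with gap $1$ and a longer path. So the path $a_1Ab_1$ is blue (by (1) if $A$ is empty). By Lemma 2(b), $B$ is not empty. Choose $x\in D\cap X$ and $y\in U\cap Y$.

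By Lemma 2(a), the paths
$$a_1\,A\,b_1\qquad\text{and}\qquad a_2\,B_{xy}\,b_2$$
are not both blue. Hence $a_2x$ or $b_2y$ is red. These possibilities are symmetric: reverse $P$, and interchange $X$ with $Y$ and $D$ with $U$. So assume that $a_2x$ is red.

Exchanging $a_1$ and $x$ gives the separation
$$(xa_2\cdots b_1,\ \ D-x+a_1,\ \ U).$$
It has gap $0$, and its path is as long as $P$. As before, the end $x$ has no red neighbour outside this path, and in particular none in $A$. Therefore
$$a_1\,B_{yx}\,A\,b_1$$
is a blue path with interior $V\setminus V(P)$. This contradicts Lemma 2(b).

### Case 2: the gap is 1

Now $|P|$ is odd. Renaming if necessary, assume that $|D|=|U|+1$ and that the ends of $P$ are in $X$. Then Lemma 3(c) applies.

Neither end of $P$ has a red neighbour in $D$, since appending that neighbour would give a separation with gap $0$ and a longer path. This has two consequences.

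- The path $a_1Ab_1$ is blue, and $A+a_1$ and $A+b_1$ are blocks.
- Moving either end of $P$ to $U$ gives a separation with gap $0$. So $P-a_1$ and $P-b_1$ are admissible. By (1), $|P|\ge7$ and the edges $a_2b_1$ and $a_1b_2$ are blue.

**Suppose that $B$ is empty.** Choose $y\in A\cap Y$. If $b_3y$ is blue, then the blue paths
$$a_1b_2\qquad\text{and}\qquad a_2\,b_1\,A\,b_3,$$
with $A$ traversed so as to end at $y$, contradict Lemma 2(a) for $P-b_1=a_1a_2\cdots b_3b_2$. Hence $b_3y$ is red. Reversing $P$ shows that $a_3y$ is red too.

Now the red cycle $a_3\cdots b_3\,y\,a_3$, the blue edge $a_1b_2$ and a blue cycle on the block $A-y$ cover every vertex except $a_2$ and $b_1$. This contradicts the choice of $G$.

**Suppose that $B$ is not empty.** Choose $x\in D\cap X$ and $y\in U\cap Y$. By Lemma 2(b) for $P-b_1$, the path
$$a_1\,A\,b_1\,B_{yx}\,b_2$$
is not blue. Hence one of $b_1y,\ b_2x$ is red. Reversing $P$ shows that one of $a_1y,\ a_2x$ is red. Up to reversal there are three possibilities, and each gives a new separation $(P',D',U')$:

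| Red edges | $P'$ | $D'$ | $U'$ | Gap |
|---|---|---|---|---|
| $a_1y,\ b_1y$ | $a_1\cdots b_1\,y$ | $D$ | $U-y$ | $2$ |
| $a_2x,\ b_2x$ | $a_2\cdots b_2\,x$ | $D-x$ | $U+a_1+b_1$ | $2$ |
| $a_1y,\ b_2x$ | $y\,a_1\cdots b_2\,x$ | $D-x$ | $U-y+b_1$ | $0$ |

These are separations because $a_1$ and $b_1$ have no red neighbour in $D$. In the first two rows $P'$ closes to a red cycle, contradicting Lemma 3(d). In the third row $|P'|=|P|+1$, contradicting the choice of $P$.

Both cases are impossible, which proves Theorem 1. ∎

## 4. Remarks

1. The proof finds the partition in $O(n^2)$ time. The depth-first search makes $2n$ moves, each costing $O(n)$. Given any separation with gap at most $1$, the argument of Section 3 produces in $O(n)$ time one of three things: the required cycles, a starting configuration for the peeling in Lemma 2, or a separation with gap at most $1$ and a longer path. The last outcome occurs at most $2n$ times. The peeling stops within $n$ steps, when (1) fails, and that failure gives the required cycles.

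2. We do not decide whether three monochromatic cycles always suffice for a partition. Theorem 1 shows that three cycles, with colours prescribed in advance, come within two vertices of one.

## References

[1] I. Ben-Eliezer, M. Krivelevich and B. Sudakov, The size Ramsey number of a directed path, *J. Combin. Theory Ser. B* 102 (2012), 743–755.

[2] F. S. Benevides, A. L. Quintino and A. Talon, Partitioning 2-edge-coloured bipartite graphs into monochromatic cycles, *European J. Combin.* 130 (2025), 104192. arXiv:2409.03394.

[3] P. E. Haxell, Partitioning complete bipartite graphs by monochromatic cycles, *J. Combin. Theory Ser. B* 69 (1997), 210–218.

[4] Z. Liu and C. Wu, Four-colour counterexamples for monochromatic path partitions, arXiv:2611.06362 (2026).

[5] A. Pokrovskiy, Partitioning edge-coloured complete graphs into monochromatic cycles and paths, *J. Combin. Theory Ser. B* 106 (2014), 70–97.

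[6] A. Pokrovskiy, Partitioning a graph into a cycle and a sparse graph, *Discrete Math.* 346 (2023), 113161. See Lemma 5.10 of arXiv:1607.03348.

[7] O. Schaudt and M. Stein, Partitioning two-coloured complete multipartite graphs into monochromatic paths and cycles, *J. Graph Theory* 91 (2019), 122–147.

[8] M. Stein, Monochromatic paths in 2-edge-coloured graphs and hypergraphs, *Electron. J. Combin.* 30 (2023), P1.53.
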